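# SHARP RESTRICTION THEOREMS FOR FULLY NONLINEAR SUBEQUATIONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson gave a sufficient condition for the viscosity subsolutions of a fully nonlinear subequation to restrict to subsolutions on a submanifold. We give a condition which is necessary and sufficient, for every subequation and every closed set. We then find the exact regularity needed in their two main classes of examples. For subequations equivalent to a euclidean model, restriction holds on all closed sets precisely when the modulus of continuity of the equivalence passes an integral test. For geometric subequations there are three different sharp tests, and restriction extends to stationary varifolds.

**TABLE OF CONTENTS**

1. Introduction
2. Barriers and Envelopes
3. The Restriction Criterion
4. An Integral Test
5. Restriction for Subequations with a Euclidean Model
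6. Restriction for Geometric Subequations

Appendix A. Examples Where Restriction Fails

Appendix B. Simpler Hypotheses Are Not Necessary

## 1. Introduction

Let $F\subset J^2(Z)$ be a subequation on a manifold $Z$, and let $i:X\hookrightarrow Z$ be a submanifold. A smooth $F$-subharmonic function restricts to an $\overline{i^*F}$-subharmonic function on $X$. We say that *restriction holds* if the same is true for all upper semi-continuous $F$-subharmonic functions on open subsets of $Z$.

Harvey and Lawson [HL₁] proved restriction in three situations.

* $F$ satisfies their *Restriction Hypothesis* (Theorem 4.2 there).
* $F$ is jet equivalent *modulo $X$* to a constant coefficient subequation (Theorem 8.1). For universal riemannian subequations this covers the totally geodesic submanifolds (Theorem 9.2).
* $F$ is defined by a set $\mathbb G$ of tangent $p$-planes with a smooth fibre-preserving neighborhood retraction, and $X$ is a minimal $\mathbb G$-submanifold or, more generally, is $\mathbb G$-flat (Theorems 6.4 and 6.6).

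The later accounts [HL₃] and [HL₄, §9] retain these hypotheses. This leaves two problems.

**Problem 1.** Characterize the pairs $(F,X)$ for which restriction holds.

**Problem 2.** Find the optimal hypotheses in the last two situations.

Take coordinates $z=(x,y)$ with $X=\{y=0\}$. The Restriction Hypothesis concerns the paraboloids $Q(x)+|y|^2/2\epsilon$, where $Q$ is a quadratic polynomial. Our answer to Problem 1 uses the same paraboloids. A *barrier* under a function is a way of lowering it continuously, on a compact set, through minima of functions whose jets lie outside $F$ (Definition 2.1).

**THEOREM 3.2.** *Let $F$ be any subequation. Restriction to $X$ holds if and only if, for each $Q$ with $J_{x_0}Q\notin\overline{i^*F}$ and each small neighborhood $U$ of $(x_0,0)$, there is a $\delta>0$ with the following property. For every $\epsilon>0$, some barrier in $U$ lowers $Q+\delta+|y|^2/2\epsilon$ by at least $\delta$ at $(x_0,0)$.*

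The full statement allows any closed set $X$. When restriction fails, it also identifies the constraint which restrictions do satisfy. Appendix B shows that the natural simplifications of this criterion are false. The Restriction Hypothesis is not necessary, whatever the coordinates. It remains unnecessary when $|y|^2/2\epsilon$ may be replaced by arbitrary smooth penalties. No fixed condition on sequences of jets characterizes restriction.

For Problem 2, let $\omega$ be a concave modulus of continuity and consider the conditions

$$\int_0\frac{t\,dt}{\omega(t)^2}=\infty, \tag{1.1}$$

$$\int_0\frac{dt}{\omega(t)}=\infty, \tag{1.2}$$

$$\int_0\frac{dt}{\omega(t)^2}=\infty. \tag{1.3}$$

Each implies the next. Borderline examples are $t\sqrt{\log(1/t)}$, $t\log(1/t)$ and $\sqrt{t\log(1/t)}$ respectively.

**THEOREM 5.2.** *Suppose $F$ is locally jet equivalent to a constant coefficient subequation, by an equivalence with modulus $\omega$. Under (1.1), restriction holds on every closed subset of $Z$. Under (1.2), it holds on every hypersurface. Neither condition on $\omega$ can be weakened.*

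Thus "modulo $X$" and "totally geodesic" can both be dropped.

In the geometric case we replace the retraction by a weaker requirement: at distance $t$ from $X$, the set $\mathbb G$ contains planes within $C\omega(t)$ of the tangential $\mathbb G$-planes. Theorem 6.2, Corollary 6.3 and Example A.2 then give the following.

| Submanifold $X$ | Exact condition on $\omega$ |
|---|---|
| $\mathbb G$-flat or a minimal $\mathbb G$-submanifold, of codimension $\ge2$ | (1.1) |
| $\mathbb G$-flat hypersurface of dimension $>p$ | (1.2) |
| minimal $\mathbb G$-hypersurface | (1.3) |

Here "exact" means that restriction holds for every such $\mathbb G$ and $X$ if the integral diverges, and fails for some if it converges. Under (1.1), $\mathbb G$-plurisubharmonic functions are also subharmonic on stationary $\mathbb G$-varifolds (Theorem 6.4).

**Note 1.1. (Sources of the methods).** Section 2 is a form of Perron's method [I]. Taking the infimum of a class of supersolutions closed under minima, so as to obtain a subsolution, follows Bayraktar and Sîrbu [BS]. A related duality between maximum principles and potentials is due to Mari and Pessoa [MP].

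The integral conditions and the penalties of Section 4 go back to Osgood and to Yamada and Watanabe [YW]. Example A.2(a) resembles Swart's example [S]. Second-order normal cones are familiar from viability theory [BJ].

The proof of Theorem 5.2(a) follows the pattern of the weak comparison theorem [HL₂, Theorem 10.1]. For Lipschitz equivalences, and under the extra standing assumptions of [HL₂], that theorem offers another route to Theorem 5.2, although we have not seen this consequence stated. A constant coefficient version for curved submanifolds is recorded in [PR, Theorem 3.4].

## 2. Barriers and Envelopes

Manifolds, submanifolds and metrics are smooth, and $\dim Z=N$. Let $\mathcal P$ be the set of 2-jets of non-negative functions at their zeros. A *subequation* is a closed set $F\subset J^2(Z)$ satisfying the positivity condition $F+\mathcal P\subset F$.

Let $u$ be upper semi-continuous with values in $[-\infty,\infty)$. A $C^2$ function $\varphi$ is a *test function* for $u$ at $z$ if $u\le\varphi$ near $z$ and $u(z)=\varphi(z)$. We call $u$ *$F$-subharmonic* on $U$, and write $u\in F(U)$, if $J_z\varphi\in F$ for all such $z\in U$ and $\varphi$.

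A function is *piecewise $C^2$* near $z$ if it is there the minimum of finitely many $C^2$ functions which agree at $z$. These are its *pieces* at $z$, and each is a test function for it at $z$.

**Definition 2.1.** Let $U\subset\mathbb R^N$ be open and $f\in C(U)$. A **barrier under $f$** is a continuous function $(s,z)\mapsto v_s(z)$ on $[0,1]\times U$ with the following properties.

(B1) $v_0=f$ and $v_s\le f$, with equality outside a compact subset of $U$ independent of $s$.

(B2) Near each point $z$ where $v_s(z)<f(z)$, the function $v_s$ is piecewise $C^2$, and the jets at $z$ of its pieces lie outside $F$.

The constant family $v_s=f$ is a barrier, and so is the minimum of two barriers.

**Lemma 2.2.** *If $u\in F(U)$ and $u<f$, then $u<v_1$ for every barrier under $f$.*

**Proof.** Suppose not, and let $K$ be the compact set in (B1). The function $s\mapsto\max_K(u-v_s)$ is continuous, negative at $0$, and non-negative at $1$. So for some $s$ we have $u\le v_s$ on $U$, with equality at a point $z$. There $v_s(z)<f(z)$. A piece of $v_s$ at $z$ is then a test function for $u$ with jet outside $F$, a contradiction. ∎

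**Lemma 2.3.** *Let $w$ be the infimum of $v_1$ over all barriers under $f$. Then $w\in F(U)$ and $w\le f$.*

**Proof.** The function $w$ is upper semi-continuous and at most $f$. Suppose it has a test function at $z_1$ with jet outside $F$. Since $F$ is closed, there are a quadratic polynomial $\psi$, a closed ball $K\subset U$ of radius $R$ about $z_1$, and numbers $\alpha>0$ and $0<\eta<\alpha R^2/2$ such that

$$w\le\psi-\alpha|z-z_1|^2\ \text{ on }K,\qquad w(z_1)=\psi(z_1),$$

$$J_z(\psi+c)\notin F\quad\text{for }z\in K,\ |c|\le\eta .$$

Each point of $K$ has a neighborhood on which some barrier satisfies $v_1<\psi-\alpha|z-z_1|^2+\eta$. Taking the minimum of finitely many, we get one barrier which satisfies this on all of $K$. Thus $v_1<\psi+\eta$ on $K$, and $v_1<\psi-\eta$ near $\partial K$.

For $1\le s\le2$ set

$$v_s=\min\{v_1,\ \psi+(3-2s)\eta\}\ \text{ on }K,\qquad v_s=v_1\ \text{ off }K .$$

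After reparametrization, $(v_s)_{0\le s\le2}$ is a barrier. But $v_2(z_1)\le\psi(z_1)-\eta<w(z_1)$, a contradiction. ∎

**Remark 2.4.** Suppose that $F$ is preserved by decreasing the value of the function, which is condition (N) of [HL₂]. Then only the final function $v_1$ matters, because $\min\{f,\,v_1+(1-s)\max(f-v_1)\}$ is again a barrier. The parameter $s$ lets us dispense with (N).

## 3. The Restriction Criterion

Let $X\subset Z$ be a closed set. A $C^2$ function $\varphi$ is a *test function for $u$ along $X$* at $z\in X$ if $u\le\varphi$ on $X$ near $z$ and $u(z)=\varphi(z)$. Set

$$N_X=\{J_z\varphi:\ z\in X,\ \varphi(z)=0,\ \varphi\ge0\text{ on }X\text{ near }z\},\qquad F_X=\overline{F|_X+N_X}.$$

Let $H\subset J^2(Z)|_X$ be closed. We say that **$F$ restricts into $H$** if every test function along $X$, for every locally defined $F$-subharmonic function, has its jet in $H$. **Restriction holds** if $F$ restricts into $F_X$.

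If $X$ is a submanifold, then $\ker i^*\subset N_X\subset\ker i^*+\mathcal P$. Hence $F_X=(i^*)^{-1}(\overline{i^*F})$, and we recover the definition in the Introduction. In this case we identify subsets of $J^2(X)$ with their preimages under $i^*$.

Everything is local, so we work in a chart. Let $d$ be the euclidean distance to $X$.

**Definition 3.1.** A $C^2$ function $\varphi$ is **barred at $z_0\in X$** if, for every sufficiently small neighborhood $U$ of $z_0$, there is a $\delta>0$ with the following property. For every $\epsilon>0$, some barrier on $U$ under

$$f=\varphi+\delta+\frac{d^2}{2\epsilon} \tag{3.1}$$

satisfies $v_1(z_0)\le\varphi(z_0)$.

**THEOREM 3.2. (The Restriction Criterion).** *Let $F$ be a subequation, and let $X\subset Z$ and $H\subset J^2(Z)|_X$ be closed. Then $F$ restricts into $H$ if and only if, for each $z_0\in X$, every $\varphi$ with $J_{z_0}\varphi\notin H$ is barred at $z_0$. When $X=\{y=0\}$ and $H\subset J^2(X)$, it suffices to consider quadratic polynomials $\varphi=Q(x)$.*

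**Proof.** *Sufficiency.* We show that a barred function $\varphi$ is never a test function along $X$ for an $F$-subharmonic $u$. Suppose it is. Take a small ball $U$ about $z_0$ such that $u$ is defined near $\overline U$ and $u\le\varphi$ on $X\cap\overline U$. Let $\delta$ be as in Definition 3.1.

The compact set $\{u\ge\varphi+\delta\}\cap\overline U$ misses $X$, and $u-\varphi$ is bounded above on it. So $u<f$ for small $\epsilon$. Lemma 2.2 gives $u(z_0)<v_1(z_0)\le\varphi(z_0)$, a contradiction.

For the last assertion, suppose that a test function has jet outside $H$. Replace it by the second-order Taylor polynomial of $\varphi(x,0)$ plus a small positive multiple of $|x-x_0|^2$. This is again a test function along $X$ with jet outside $H$.

*Necessity.* Suppose that $F$ restricts into $H$ and that $J_{z_0}\varphi\notin H$. Given $U$, choose $\alpha>0$, a closed ball $K\subset U$ of radius $R$ about $z_0$, and $0<\delta<\alpha R^2$, so that

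$$J_z(\varphi+\alpha|z-z_0|^2+c)\notin H\qquad\text{for }z\in X\cap K,\ 0\le c\le\delta. \tag{3.2}$$

Fix $\epsilon>0$, and let $w\in F(U)$ be the envelope of Lemma 2.3 for the function (3.1). Then $w\le\varphi+\delta$ on $X\cap U$.

If $w(z_0)\ge\varphi(z_0)$, then

$$c=\max_{X\cap K}\big(w-\varphi-\alpha|z-z_0|^2\big)$$

lies in $[0,\delta]$ and is not attained on $\partial K$. So the function in (3.2) is a test function for $w$ along $X$, which is impossible. Hence $w(z_0)<\varphi(z_0)$, and some barrier has $v_1(z_0)<\varphi(z_0)$. ∎

The two halves of the proof also give the following.

**Corollary 3.3.** *The smallest closed set into which $F$ restricts is the closure of the set of jets $J_z\varphi$, $z\in X$, with $\varphi$ not barred at $z$.*

Now let $X=\{y=0\}\subset\mathbb R^n\times\mathbb R^m$, and let $H\subset J^2(X)$ be closed. A *penalty sequence* is a sequence of piecewise $C^2$ functions $\rho_k$ on $\mathbb R^m$ with $\rho_k(0)=0$ and $\rho_k(y)\ge k|y|^2$.

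**Proposition 3.4.** *Suppose that some penalty sequence has the following property for each quadratic polynomial $Q(x)$. If*

$$k_j\to\infty,\qquad(x_j,y_j)\to(x_0,0),\qquad\rho_{k_j}(y_j)\to0,\qquad c_j\to0,$$

*and for each $j$ a piece of $Q+\rho_{k_j}+c_j$ has its jet at $(x_j,y_j)$ in $F$, then $J_{x_0}Q\in H$. Then $F$ restricts into $H$.*

The Restriction Hypothesis of [HL₁] corresponds to $\rho_k=k|y|^2$.

**Proof.** Let $x_0=0$ and $J_0Q\notin H$. Choose $\alpha>0$ so that the jet at $0$ of $Q'=Q+\alpha|x|^2$ is still outside $H$. By hypothesis there are $k_0$ and $\delta>0$ such that the pieces of $Q'+\rho_k+c$ have jets outside $F$ whenever

$$k\ge k_0,\qquad0\le c\le\delta,\qquad\alpha|x|^2+\tfrac12\rho_k(y)\le\delta .$$

Given $U$, decrease $\delta$ so that $\{\alpha|x|^2+\frac12|y|^2\le\delta\}\subset U$.

Given $\epsilon$, take $k\ge\max\{k_0,1/\epsilon\}$. With $f=Q+\delta+|y|^2/2\epsilon$, set

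$$v_s=\min\{f,\ Q'+\rho_k+(1-s)\delta\}.$$

The second function minus $f$ is at least $\alpha|x|^2+\frac12\rho_k-s\delta$. Hence $v$ is a barrier. Since $v_1(0)\le Q(0)$, the polynomial $Q$ is barred. ∎

**Remark 3.5.** Closedness of $F$ was used only in Lemma 2.3, and hence only for necessity. Proposition 3.4, and Theorem 4.2 below, apply to any set $F$ satisfying positivity.

## 4. An Integral Test

A *modulus* is a continuous non-decreasing function on $[0,\infty)$ which vanishes only at $0$. Given moduli $\beta$ and $\omega$, put $\sigma(t)=\beta(t)+\omega(t)^2/t$. In codimension $m$, consider the condition

$$\int_0\frac{dt}{\sigma}=\infty\quad\text{if }m\ge2,\qquad\qquad\int_0\frac{dt}{\beta}=\int_0\frac{dt}{\omega^2}=\infty\quad\text{if }m=1. \tag{4.1}$$

For a symmetric matrix $B$, write $\lambda^+(B)=\max\{0,\lambda_{\max}(B)\}$.

**Lemma 4.1.** *Under (4.1) there is a penalty sequence $\rho_k\in C^2(\mathbb R^m)$ such that*

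$$\beta(|y|)\,|D\rho_k|+\omega(|y|)^2\,\lambda^+(D^2\rho_k)\le\frac1k\qquad\text{wherever }\rho_k\le1. \tag{4.2}$$

**Proof.** Choose $\tau\in(0,1)$ with $2k(\beta(\tau)+\omega(\tau)^2)\le1/(2k)$. We take $\rho_k=k|y|^2+\Theta(|y|)$, where $\Theta$ is $C^2$, non-decreasing, zero near $0$, and $\Theta(\tau)\ge1$. Then $\rho_k\le1$ forces $|y|<\tau$, and there the quadratic term contributes at most $1/(2k)$ to (4.2).

With $t=|y|$, the Hessian of $\Theta(|y|)$ has the eigenvalue $\Theta''$ and, if $m\ge2$, the eigenvalue $\Theta'/t$. So it suffices to arrange, for any given $\kappa>0$ and an absolute constant $C$, that

$$\beta\Theta'\le C\kappa,\qquad\omega^2\Theta''\le C\kappa,\qquad\text{and, if }m\ge2,\quad\omega^2\Theta'/t\le C\kappa .$$

*The case $m\ge2$.* Monotonicity gives $\sigma(t)\le2\sigma(s)$ for $s/2\le t\le s$. Hence $\sum_j2^{-j}/\sigma(2^{-j})=\infty$. Fix a non-zero $\chi\in C_c^\infty((\frac12,1))$ with $0\le\chi\le1$, and set

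$$\Theta'(t)=\kappa\sum_{j=j_0}^{j_1}\frac{\chi(2^jt)}{\sigma(2^{-j})},\qquad2^{-j_0}\le\tau .$$

Then $\sigma\Theta'\le2\kappa$ and $\omega^2|\Theta''|\le\kappa\sup|\chi'|$. For large $j_1$ we have $\Theta(\tau)\ge1$.

*The case $m=1$.* The function $\gamma(t)=(\kappa/t)\int_t^{2t}ds/\beta(s)$ is $C^1$ and non-increasing, and $\kappa/\beta(2t)\le\gamma(t)\le\kappa/\beta(t)$. So we can choose $a\in(0,\tau)$ with $\int_a^\tau\gamma(t+a)\,dt\ge1$.

Since $\int_0^a\omega^{-2}=\infty$, there is a non-decreasing $C^1$ function $\zeta$, equal to $0$ near $0$ and to $1$ on $[a,\infty)$, with $\zeta'\le\kappa/(\gamma(a)\omega^2)$. Set $\Theta'(t)=\zeta(t)\gamma(t+a)$. Then $\beta\Theta'\le\kappa$, $\omega^2\Theta''\le\kappa$ and $\Theta(\tau)\ge1$. ∎

Again let $X=\{y=0\}$, and let $H\subset J^2(X)$ be closed.

**The $(\beta,\omega)$-Hypothesis.** Suppose that $z_k=(x_k,y_k)\to(x_0,0)$, that $b_k\ge0$, and that

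$$J_k=\left(r_k,\ (\xi_k,q_k),\ \begin{pmatrix}A_k&0\\0&b_kI\end{pmatrix}\right)\in F_{z_k}, \tag{4.3}$$

$$(r_k,\xi_k,A_k)\to(r_0,\xi_0,A_0),\qquad\beta(|y_k|)\,|q_k|+\omega(|y_k|)^2\,b_k\to0. \tag{4.4}$$

Then $(r_0,\xi_0,A_0)\in H_{x_0}$.

**THEOREM 4.2.** *If (4.1) holds, the $(\beta,\omega)$-Hypothesis implies that $F$ restricts into $H$. If (4.1) fails, it does not.*

**Proof.** Apply Proposition 3.4 with the penalties of Lemma 4.1. By positivity, the block $D^2\rho_k$ of a jet in $F$ may be replaced by $\lambda^+(D^2\rho_k)I$. Then (4.2) gives (4.4). The second assertion is Example A.1. ∎

## 5. Restriction for Subequations with a Euclidean Model

In Sections 5 and 6 the modulus $\omega$ is concave. Thus $t\le C\omega(t)$ for bounded $t$, and $\omega(ct)\le c\,\omega(t)$ for $c\ge1$. When $\beta=\omega$, condition (4.1) is equivalent to (1.1) if $m\ge2$, and to (1.2) if $m=1$.

**Definition 5.1.** $F$ is **$\omega$-equivalent to a euclidean model** if locally $F_z=\Phi_z^{-1}(\mathbf F)$, where $\mathbf F$ is a constant coefficient subequation and

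$$\Phi_z(r,P,A)=\big(r,\ g(z)P,\ h(z)Ah(z)^t+L(z)P\big)+S(z).$$

Here $g$ and $h$ are invertible matrices, $L$ is a linear map into symmetric matrices, all three have modulus of continuity $C\omega$, and the jet $S$ is continuous.

This property does not depend on the chart. With smooth data it is the affine jet equivalence of [HL₁] and [HL₂].

The map $\Phi_w^{-1}\Phi_z$ carries $F_z$ to $F_w$. Direct computation gives

$$\Phi_w^{-1}\Phi_z(r,P,A)=(r,P,MAM^t)+O\big(\omega(|z-w|)\,|P|\big)+o(1), \tag{5.1}$$

where $M=h(w)^{-1}h(z)=I+O(\omega(|z-w|))$. The last term comes from $S$. It is independent of the jet and tends to $0$ with $|z-w|$, locally uniformly.

**THEOREM 5.2.** *Let $F$ be $\omega$-equivalent to a euclidean model.*

*(a) Under (1.1), restriction holds on every closed set $X\subset Z$.*

*(b) Under (1.2), restriction holds on every hypersurface.*

*If (1.1) fails, there are counterexamples on submanifolds of each codimension $\ge2$. If (1.2) fails, there are counterexamples on hypersurfaces.*

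The counterexamples are in Example A.2.

**Proof of (b).** We check the $(\omega,\omega)$-Hypothesis with $H=\overline{i^*F}$. Use (5.1) to move the jet (4.3) into the fibre of $F$ at $(x_k,0)$. The restriction of the resulting jet to $X$ is

$$\big(r_k,\ \xi_k,\ M_{11}A_kM_{11}^t+b_kM_{12}M_{12}^t\big)+o(1).$$

Since $M_{11}\to I$ and $M_{12}=O(\omega(|y_k|))$, this tends to $(r_0,\xi_0,A_0)$. ∎

For (a) we use the following case of [CIL, Theorem 3.2].

**Theorem on Sums.** *Let $u_1,u_2$ be real upper semi-continuous functions on locally compact sets $O_1,O_2\subset\mathbb R^N$. Suppose that $u_1(z)+u_2(w)-\rho(z-w)$ has a local maximum at $(z,w)$, where $\rho$ is $C^2$. Put $P=D\rho(z-w)$ and $b=\lambda^+(D^2\rho(z-w))$. Then there are symmetric matrices $A_1,A_2$ with*

$$A_1(e,e)+A_2(e',e')\le(b+1)|e-e'|^2\qquad\text{for all }e,e', \tag{5.2}$$

*such that $(u_1(z),P,A_1)$ at $z$ and $(u_2(w),-P,A_2)$ at $w$ are limits of jets of test functions for $u_1$ along $O_1$ and for $u_2$ along $O_2$ respectively.*

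**Proof of (a).** Let $\varphi$ be a test function along $X$ at $z_0$ for an $F$-subharmonic function $u$. After adding $|z-z_0|^4$ to $\varphi$, we may assume that $u<\varphi$ on $X\cap K\setminus\{z_0\}$ for a small closed ball $K$ about $z_0$. Take the penalties of Lemma 4.1 on $\mathbb R^N$, with $\beta=\omega$. Let $(z_k,w_k)$ maximize

$$u(z)-\varphi(w)-\rho_k(z-w)\qquad\text{on }K\times(X\cap K).$$

The maximum is non-negative, so $0\le\rho_k(z_k-w_k)\le u(z_k)-\varphi(w_k)\le C$. Thus $z_k-w_k\to0$. By semi-continuity every cluster point $\bar z$ lies in $X$ and satisfies $u(\bar z)\ge\varphi(\bar z)$. Therefore

$$z_k,w_k\to z_0,\qquad u(z_k)-\varphi(w_k)\to0,\qquad\rho_k(z_k-w_k)\to0 .$$

For large $k$, apply the Theorem on Sums to $\max\{u,\varphi(z_0)-1\}$ on $K$ and to $-\varphi$ on $X\cap K$. The truncation does not affect test jets whose value is near $\varphi(z_0)$. We obtain

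$$J'_k=(u(z_k),P_k,A_1)\in F_{z_k},\qquad J''_k=J_{w_k}\varphi+(-\varphi(w_k),-P_k,A_2)\in\overline{N_X}.$$

Each jet of $F$ lies on a continuous local section of $F$, so $F|_X+\overline{N_X}\subset F_X$. Hence $F_X$ contains $\Phi_{w_k}^{-1}\Phi_{z_k}J'_k+J''_k$. By (5.1) and (4.2), this jet equals

$$J_{w_k}\varphi+(0,\ 0,\ MA_1M^t+A_2)+o(1).$$

Taking $e=M^te'$ in (5.2), and using (4.2) again, gives

$$MA_1M^t+A_2\le C(b+1)\,\omega(|z_k-w_k|)^2\,I=o(1)\,I .$$

Since $F_X$ is closed and satisfies positivity, $J_{z_0}\varphi\in F_X$. ∎

Universal subequations on riemannian manifolds, with or without a topological $G$-structure, satisfy Definition 5.1 with smooth data [HL₁, (9.9)]. This gives the following.

**Corollary 5.3.** *For these subequations restriction holds on every closed set, and in particular on every submanifold.*

**Example 5.4. (Branches of the Monge–Ampère equation).** Let $F$ be defined by $\lambda_k(\operatorname{Hess}u)\ge0$, where $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues. Let $X$ have dimension $n\ge2k-1$ and second fundamental form $\mathrm{II}$. Suppose that, for each normal vector $\nu$, the spectrum of $\langle\mathrm{II},\nu\rangle$ is symmetric about $0$. Complex submanifolds of Kähler manifolds have this property.

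For a jet in $F$ with normal gradient $\nu$, the intrinsic hessian $A$ of its restriction satisfies $\lambda_k(A-\langle\mathrm{II},\nu\rangle)\ge0$, by the min-max principle. Since $\lambda_k(-\langle\mathrm{II},\nu\rangle)\le0$, this gives $\lambda_n(A)\ge0$. So every $F$-subharmonic function satisfies $\lambda_n(\operatorname{Hess}_Xu)\ge0$ on $X$ in the viscosity sense, although $X$ need not be totally geodesic.

## 6. Restriction for Geometric Subequations

Let $Z$ be riemannian, and let $\mathbb G\subset G(p,TZ)$ be a set of tangent $p$-planes. Define $F_{\mathbb G}$ by requiring $\operatorname{tr}_W\operatorname{Hess}\varphi\ge0$ for all $W\in\mathbb G_z$. Its subharmonic functions are called *$\mathbb G$-plurisubharmonic*. By Remark 3.5, we need not assume that $F_{\mathbb G}$ is closed. In coordinates, if $e_1,\dots,e_p$ is an orthonormal basis of $W$ and $\Gamma$ denotes the Christoffel symbols, then

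$$\operatorname{tr}_W\operatorname{Hess}_z\varphi=\sum_l\big\{D^2\varphi(e_l,e_l)-D\varphi\cdot\Gamma_z(e_l,e_l)\big\}. \tag{6.1}$$

**Definition 6.1.** $\mathbb G$ is **$\omega$-regular along** a subset $\mathbb G_0\subset\mathbb G$ if each point of $Z$ has a neighborhood $U$ and a constant $C$ with the following property. For $z,w\in U$ and $W\in(\mathbb G_0)_z$, there is a $W'\in\mathbb G_w$ with $\operatorname{dist}(W,W')\le C\omega(\operatorname{dist}(z,w))$.

If $\mathbb G$ is closed and has a smooth fibre-preserving neighborhood retraction, this holds with $\omega(t)=t$ and $\mathbb G_0=\mathbb G$. To see this, move $W$ to $w$ in a trivialization and apply the retraction.

### Restriction to Submanifolds

**THEOREM 6.2.** *Let $X$ be a submanifold, and let $\mathbb G$ be $\omega$-regular along $\mathbb G_0\subset\mathbb G|_X$. Assume one of the following.*

*(i) Condition (1.1) holds.*

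*(ii) $X$ is a hypersurface and (1.2) holds.*

*(iii) $X$ is a hypersurface, $\mathbb G_0=\{T_xX:x\in X\}$, and (1.3) holds.*

*Then $F_{\mathbb G}$ restricts into $\overline{i^*F_{\mathbb G_0}}$.*

**Proof.** In cases (i) and (ii), take $\beta=\omega$. In case (iii), take $\beta=t+\omega^2$, and let the coordinate $y$ be the signed distance to $X$.

Condition (4.1) holds in each case. For (iii), put $a_j=2^{-j}/\omega(2^{-j})^2$. Then (1.3) gives $\sum a_j=\infty$. Hence $\sum a_j/(1+a_j)=\infty$, and so $\int_0dt/\beta=\infty$.

It remains to check the $(\beta,\omega)$-Hypothesis. Let $J_k$ satisfy (4.3) and (4.4), and write $t=|y_k|$. For $W\in\mathbb G_0$ at $(x_k,0)$, choose $W'\in\mathbb G_{z_k}$ as in Definition 6.1. These planes have orthonormal bases with $|e_l-e_l'|\le C\omega(t)$. In particular,

$$|dy(e_l')|^2\le2|dy(e_l)|^2+C\omega(t)^2 .$$

Let $\hat J_k$ be the jet at $(x_k,0)$ with the same entries as $J_k$, except that $b_k$ is doubled. Write $\operatorname{tr}_WJ$ for the value of (6.1) on a jet $J$. Then

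$$0\le\operatorname{tr}_{W'}J_k\le\operatorname{tr}_W\hat J_k+C\omega(t)(|\xi_k|+|A_k|)+C\omega(t)^2b_k+|E|\,|q_k|, \tag{6.2}$$

where $E=\operatorname{tr}_{W'}\operatorname{Hess}y-\operatorname{tr}_W\operatorname{Hess}y$.

We claim that $|E|\le C\beta(t)$. This is clear when $\beta=\omega$. In case (iii), let $\nu=\nabla y+O(\omega(t))$ be the unit normal to $W'$. Since $\operatorname{Hess}y(\nabla y,\cdot)=0$, we have

$$E=\Delta y(z_k)-\operatorname{Hess}y(\nu,\nu)-\Delta y(x_k,0)=O(t+\omega(t)^2).$$

By (4.4), the error terms in (6.2) now tend to $0$, uniformly in $W$. So $\hat J_k+(0,0,\epsilon_kI)\in F_{\mathbb G_0}$ for some $\epsilon_k\to0$. The restrictions of these jets converge to $(r_0,\xi_0,A_0)$. ∎

Taking $\mathbb G_0=\mathbb G|_X$ gives restriction on arbitrary submanifolds. For the flat case, let $\mathbb G(TX)$ be the set of $\mathbb G$-planes tangent to $X$. We call it *lower semi-continuous* if, whenever $x_k\to x$ in $X$, each of its planes at $x$ is a limit of its planes at $x_k$. This is weaker than the $\mathbb G$-regularity required of $\mathbb G$-flat submanifolds in [HL₁].

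**Corollary 6.3.** *Assume the hypotheses of Theorem 6.2 with $\mathbb G_0=\mathbb G(TX)$. Suppose that $\mathbb G(TX)$ is lower semi-continuous and that $\operatorname{tr}_W\mathrm{II}=0$ for all $W\in\mathbb G(TX)$. Then $\mathbb G$-plurisubharmonic functions restrict to $\mathbb G(TX)$-plurisubharmonic functions on $X$. In particular, if $X$ is minimal and each $T_xX$ belongs to $\mathbb G$, they restrict to subharmonic functions.*

**Proof.** The ambient and intrinsic hessians have the same trace on each $W\in\mathbb G(TX)$. Hence $i^*F_{\mathbb G_0}\subset F_{\mathbb G(TX)}$. The latter set is closed, by lower semi-continuity. ∎

### Restriction to Stationary Varifolds

A *stationary $p$-varifold* is a Radon measure $V$ on $G(p,TZ)$ such that $\int\operatorname{div}_WY\,dV=0$ for every smooth compactly supported vector field $Y$. Minimal submanifolds and calibrated cycles give examples.

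**THEOREM 6.4.** *Let $V$ be a stationary $p$-varifold with $\operatorname{spt}V\subset\mathbb G$. Suppose that $\mathbb G$ is $\omega$-regular along $\operatorname{spt}V$ and that (1.1) holds. Then every locally $V$-integrable $\mathbb G$-plurisubharmonic function $u$ is subharmonic on $V$. That is,*

$$\int u(z)\,\operatorname{tr}_W\operatorname{Hess}_z\phi\ dV(z,W)\ \ge\ 0\qquad\text{for all }0\le\phi\in C_c^\infty(Z). \tag{6.3}$$

**Proof.** By a partition of unity, we may suppose that $\phi$ is supported in a small coordinate ball $\{|z|<R\}$. The functions $\max\{u,-j\}$ are $\mathbb G$-plurisubharmonic, and the integral in (6.3) vanishes when $u$ is constant. So, after truncating and normalizing, we may assume that $0\le u\le1$ on $\{|z|\le3R\}$.

With the penalties of Lemma 4.1 on $\mathbb R^N$, for $\beta=\omega$, set

$$u^k(z)=\max_{|w|\le3R}\{u(w)-\rho_k(w-z)\},\qquad|z|\le2R .$$

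A maximizing $w$ satisfies $\rho_k(w-z)\le1$, and so it is an interior point for large $k$. The functions $u^k$ are semiconvex, take values in $[0,1]$, and converge pointwise to $u$.

Fix $(z_0,W)\in\operatorname{spt}V$ with $|z_0|\le R$. Let $\mathcal L$ be the constant coefficient operator obtained by freezing (6.1) at $(z_0,W)$. Let $\varphi$ be a test function for $u^k$ at a point $z$ with $|z-z_0|<\eta$. Take a maximizing $w$ for $z$, and put $t=|w-z|$.

Choose $W'\in\mathbb G_w$ with an orthonormal basis satisfying $|e'_l-e_l|\le C\omega(t+\eta)$, and a linear map $M$ with $Me'_l=e_l$. Then

$$\tilde\varphi(w')=\varphi\big(z+M(w'-w)\big)+\rho_k\big(w'-z-M(w'-w)\big)$$

is a test function for $u$ at $w$. The function $\varphi+\rho_k(w-\cdot)$ has a local minimum at $z$, so $D\varphi(z)=D\rho_k(w-z)$. It follows that, at $w$,

$$D\tilde\varphi=D\varphi(z)=D\rho_k,\qquad D^2\tilde\varphi(e'_l,e'_l)=D^2\varphi(e_l,e_l)+D^2\rho_k(e'_l-e_l,\,e'_l-e_l).$$

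Since $\operatorname{tr}_{W'}\operatorname{Hess}\tilde\varphi\ge0$, we obtain

$$\mathcal L\varphi(z)\ge-C\big\{\omega(t+\eta)\,|D\rho_k|+\omega(t+\eta)^2\,\lambda^+(D^2\rho_k)\big\}.$$

By (4.2) and compactness of $\{\rho_k\le1\}$, the expression in braces is at most $2/k$ for a small $\eta=\eta_k$. This $\eta_k$ is independent of $(z_0,W)$.

Thus $\mathcal Lu^k\ge-2C/k$ in the viscosity sense on $\{|z-z_0|<\eta_k\}$. By Alexandrov's theorem the inequality holds almost everywhere. It then holds in distributions, because the singular part of the hessian of a semiconvex function is non-negative.

Mollify $u^k$ at a scale less than $\eta_k$, and small enough to change it by at most $1/k$. The resulting smooth functions $u_k$ converge boundedly to $u$. They satisfy $\operatorname{tr}_W\operatorname{Hess}u_k\ge-2C/k$ on the part of $\operatorname{spt}V$ over $\{|z|\le R\}$. Stationarity, applied to $Y=\phi\nabla u_k-u_k\nabla\phi$, gives

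$$\int u_k\operatorname{tr}_W\operatorname{Hess}\phi\,dV=\int\phi\operatorname{tr}_W\operatorname{Hess}u_k\,dV\ge-\frac{2C}k\int\phi\,dV .$$

Now let $k\to\infty$. ∎

## Appendix A. Examples Where Restriction Fails

All examples live near the origin of $\mathbb R^n\times\mathbb R^m$. They have the form

$$u=-\tfrac12x_1^2+\Theta(t),$$

where $t\ge0$ is the norm of a submersion vanishing on $X$, $\Theta(0)=0$, and $\Theta'\ge1$. As in [HL₁, Appendix A], there are no test functions where $t=0$. So the subequation need only be checked where $t>0$.

We also use the fact that a positive continuous integrable function on $(0,1]$ has a smooth integrable majorant. This allows $\Theta$ to be $C^2$ for $t>0$.

**Example A.1. (Sharpness of Theorem 4.2).** Let $t=|y|$, and let $B$ denote the $yy$-block of the Hessian. The subequation

$$A_{11}+\beta(t)|q|+\omega(t)^2\lambda^+(B)\ge0$$

satisfies the $(\beta,\omega)$-Hypothesis with $H=i^*F=\{A_{11}\ge0\}$. If (4.1) fails, choose $\Theta$ according to which integral converges:

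$$\Theta'\ge1+1/\sigma\ \ (m\ge2),\qquad\Theta'\ge1+1/\beta,\qquad\text{or}\qquad\Theta'=1+\int_0^t\omega^{-2}.$$

Then $u$ is $F$-subharmonic, but $u|_X=-\frac12x_1^2$ is not $H$-subharmonic.

**Example A.2. (Sharpness in Sections 5 and 6).** Let $\omega$ be concave and $p\le n$. Let $\mathbb G_z$ consist of the single plane spanned by $e(z),\partial_{x_2},\dots,\partial_{x_p}$, where $e(z)$ is given below and is orthogonal to the other vectors. Then $u$ is $\mathbb G$-plurisubharmonic if $D^2u(e,e)\ge0$ for $t>0$.

(a) *Suppose (1.1) fails and $m\ge2$.* Take $X=\{y=0\}$, $t=(y_1^2+y_2^2)^{1/2}$, and

$$e=\partial_{x_1}+\frac{\omega(t)}t\,(y_1\partial_{y_2}-y_2\partial_{y_1}),\qquad\Theta'\ge1+\frac t{\omega^2}.$$

Then $D^2u(e,e)=-1+\omega^2\Theta'/t\ge0$.

(b) *Suppose (1.2) fails, $m=1$ and $n>p$.* Put $s=y-x_1x_n$, $X=\{s=0\}$, $t=|s|$, and

$$e=(\partial_{x_1}+x_n\partial_y)-\operatorname{sgn}(s)\,\omega(t)\,(\partial_{x_n}+x_1\partial_y),\qquad\Theta'\ge1+\frac1\omega .$$

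Then $ds(e)=0$ and $D^2u(e,e)=-1+2\omega\Theta'\ge0$.

(c) *Suppose (1.3) fails, $m=1$ and $n=p$.* Take $X=\{y=0\}$, $t=|y|$, and

$$e=\partial_{x_1}+\omega(t)\partial_y,\qquad\Theta'=1+\int_0^t\omega^{-2}.$$

Then $D^2u(e,e)=0$.

In each case $e$ has modulus of continuity $C\omega$, by concavity. Also $X$ is foliated by affine $\mathbb G$-planes on which $u$ is strictly superharmonic. So $X$ is $\mathbb G$-flat, $\overline{i^*F_{\mathbb G}}=F_{\mathbb G(TX)}$, and restriction fails. Taking $n=p$ in (a) shows that (1.1) is also sharp in Theorem 6.4.

Complete an orthonormal basis of the plane field to a frame with modulus $C\omega$. This shows that $F_{\mathbb G}$ is $\omega$-equivalent to the model $A_{11}+\dots+A_{pp}\ge0$. So (a) and (b) also prove the sharpness of Theorem 5.2. For curves in the plane, replace (b) by $u_{xx}+\operatorname{sgn}(y)\,\omega(|y|)\,u_y\ge0$, with $t=|y|$ and the same $\Theta$.

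**Remark A.3.** The planar Example A.2 of [HL₁] has $\omega(t)=t^{\alpha/2}$ and is stated for $0<\alpha<2$. The computation given there requires $\alpha<1$. For $\alpha\ge1$, restriction holds by Theorem 6.2(iii).

## Appendix B. Simpler Hypotheses Are Not Necessary

In this appendix $Z\subset\mathbb R^2$ is a neighborhood of the origin and $X=\{y=0\}$. We write $A=u_{xx}$ and $q=u_y$. In each example $i^*F=\{A\ge0\}$.

**Example B.1. (No choice of coordinates suffices).** Let $F$ be given by $\mathcal Lu=u_{xx}+|y|u_{yy}\ge0$. Restriction holds, by Theorem 4.2 with $\beta=t$ and $\omega=\sqrt t$.

Let $(x',y')$ be any smooth coordinates with $X=\{y'=0\}$, so that $y'=cy$ with $c\ne0$. Then

$$\mathcal L\big(y'^2/2\epsilon\big)=\frac{|y|}\epsilon\,\big(c^2+O(|y|)\big).$$

Given any $Q(x')$, take $y=C\epsilon$ with $C$ large. There $Q+y'^2/2\epsilon$ has its jet in $F$, while $y'^2/\epsilon\to0$. So the Restriction Hypothesis of [HL₁] fails in all such coordinates.

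**Example B.2. (No condition on sequences suffices).** Let $t_j=2^{-2^j}$ for $j\ge1$. For $\ell=0,1$, let $\beta_\ell(t)=\sqrt t$, except on the intervals $[t_{j+1},t_j]$ with $j\equiv\ell\pmod2$. On such an interval, let $\beta_\ell$ equal $t_j$ up to $t_j/2$ and then increase linearly to $\sqrt{t_j}$.

Each of these intervals contributes at least $\frac14$ to $\int dt/\beta_\ell$. So, by Theorem 4.2, restriction holds for

$$F_\ell=\{A+\beta_\ell(|y|)\,|q|\ge0\}.$$

It fails for $F_0\cup F_1=\{A+\sqrt{|y|}\,|q|\ge0\}$, as $u=-\frac12x^2+2\sqrt{|y|}$ shows.

Now consider any hypothesis of the form "if a sequence of jets in $F$ is related to $J_0$, then $J_0\in\overline{i^*F}$", where the relation is independent of $F$ and passes to subsequences. If $F_0$ and $F_1$ satisfy it, then so does their union. No such hypothesis can therefore be equivalent to restriction.

**Example B.3. (Smooth penalties do not suffice).** Put $t_j=4^{-j}$ and $M_j=4^j/j$ for $j\ge1$. Let $\Omega$ be the open subset of the half-plane $\{(y,q):y>0\}$ formed by $\{q<y^{-1/2}\}$ and the rectangles

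$$S_j=(t_j,\ t_j+t_j^2)\times(0,\ 3M_j),\qquad R_j=(t_j,\ 2t_j)\times(M_j,\ 3M_j).$$

Then $F=\{A\ge0\}\cup\{y>0,\ (y,q)\notin\Omega\}$ is a subequation.

*Restriction holds.* Given $k$, choose $j_0$ so that $2ky<y^{-1/2}$ on $(0,2t_{j_0})$. Choose $j_1$ so that $\sum_{j=j_0}^{j_1}1/j>1$. Define $\rho_k$ by $\rho_k(0)=0$ and $\rho_k'=2ky$, with the following modification for each $j_0\le j\le j_1$. The slope rises smoothly to $2M_j$ inside $S_j$, stays at that value until $y=7t_j/4$, and then jumps down to $2ky$.

This is a piecewise $C^2$ penalty, and it increases by at least $1/j$ on the $j$-th interval. Wherever $y>0$ and $\rho_k\le1$, the slopes of its pieces satisfy $(y,q)\in\Omega$. So Proposition 3.4 applies.

*No smooth penalty detects this.* Let $\rho_k(x,y)$ be any $C^2$ functions with $\rho_k(0,0)=0$ and $\rho_k\ge ky^2$. Put $g=\rho_k(0,\cdot)$, and suppose that the graph of $g'$ lies in $\Omega$ over $(0,\tau)$.

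If this graph is in $R_j$ at some $y\ge t_j+t_j^2$, then by continuity it leaves $\Omega$ by $y=2t_j$. So this can happen only for the least index $j(\tau)$ with $t_j<\tau$. Therefore

$$g(\tau)\le2\sqrt\tau+\sum_{t_j<\tau}3M_jt_j^2+\frac3{j(\tau)},$$

and the right side tends to $0$ with $\tau$.

Since $g\ge ky^2$, for large $k$ the graph of $g'$ first leaves $\Omega$ at a point $y_k>0$, with $y_k\to0$ and $g(y_k)\to0$. At $(0,y_k)$ the jet of $Q+\rho_k$ lies in $F$, for every $Q$. Thus the hypothesis of Proposition 3.4 fails for all smooth penalties, even those depending on $x$ and on $Q$.

## References

[BJ] M. Bardi and R. Jensen, *A geometric characterization of viable sets for controlled degenerate diffusions*, Set-Valued Anal. **10** (2002), 129–141.

[BS] E. Bayraktar and M. Sîrbu, *Stochastic Perron's method for Hamilton–Jacobi–Bellman equations*, arXiv:1212.2170.

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. **27** (1992), 1–67.

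[HL₁] F. R. Harvey and H. B. Lawson, Jr., *The restriction theorem for fully nonlinear subequations*, Ann. Inst. Fourier **64** (2014), 217–265. arXiv:1101.4850.

[HL₂] F. R. Harvey and H. B. Lawson, Jr., *Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds*, J. Diff. Geom. **88** (2011), 395–482.

[HL₃] F. R. Harvey and H. B. Lawson, Jr., *Geometric plurisubharmonicity and convexity – an introduction*, Adv. Math. **230** (2012), 2428–2456.

[HL₄] F. R. Harvey and H. B. Lawson, Jr., *Existence, uniqueness and removable singularities for nonlinear partial differential equations in geometry*, arXiv:1303.1117.

[I] H. Ishii, *Perron's method for Hamilton–Jacobi equations*, Duke Math. J. **55** (1987), 369–384.

[MP] L. Mari and L. F. Pessoa, *Duality between Ahlfors–Liouville and Khas'minskii properties for nonlinear equations*, arXiv:1603.09113.

[PR] V. Pidaparthy and Y. A. Rubinstein, *Convexity and the degenerate special Lagrangian equation*, arXiv:2507.17018.

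[S] J. M. Swart, *A 2-dimensional SDE whose solutions are not unique*, Electron. Comm. Probab. **6** (2001), 67–71.

[YW] T. Yamada and S. Watanabe, *On the uniqueness of solutions of stochastic differential equations*, I and II, J. Math. Kyoto Univ. **11** (1971), 155–167 and 553–563.
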